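\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GDiff}{GDiff}
\DeclareMathOperator{\Rc}{Rc}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the dynamical stability of generalized Ricci solitons}
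\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of K.-H.~Lee states that a compact steady generalized Ricci soliton which is linearly stable and has integrable deformations is a local maximum of the generalized Einstein--Hilbert functional, and that nearby generalized Ricci flows converge exponentially modulo automorphisms. We give a short proof. The limiting soliton is treated as an unknown and serves as the base of the DeTurck gauge. One application of the inverse function theorem then produces the flow, its limit and the rate of convergence, and the local maximum property follows from monotonicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold and $H_c$ a closed 3-form on $M$. A generalized metric on the exact Courant algebroid $(TM\oplus T^*M)_{H_c}$ amounts to a pair $\cG=(g,b)$ of a Riemannian metric and a 2-form. Its torsion is $H=H_c+db$. The \emph{generalized Ricci flow} (GRF) of \cite{OSW,St08} is the system
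\begin{align*}
    \frac{\partial}{\partial t}g=-2\Rc+\frac12H^2,\qquad \frac{\partial}{\partial t}b=-d^*H .
\end{align*}
It contains the Ricci flow and, up to gauge, the pluriclosed flow; see \cite{GRF}. As in Perelman's work \cite{Pe}, the functional
\begin{align*}
    \lambda(\cG)=\inf\Big\{\int_M\Big(R-\frac1{12}|H|^2+|\nabla f|^2\Big)e^{-f}dV_g\ \Big|\ \int_Me^{-f}dV_g=1\Big\}
\end{align*}
is nondecreasing along the flow \cite{OSW}. Its critical points are the \emph{steady gradient generalized Ricci solitons}, called \emph{solitons} below. They are characterized by
\begin{align*}
    \Rc-\frac14H^2+\nabla^2f=0,\qquad d^*H+i_{\nabla f}H=0,
\end{align*}
where $f$ is the minimizer. The flow and the functional are invariant under the automorphism group
\begin{align*}
    \GDiff_{H_c}=\{(\varphi,B)\in\Diff(M)\ltimes\Omega^2:\varphi^*H_c=H_c-dB\},\qquad (\varphi,B)\cdot(g,b)=(\varphi^*g,\varphi^*b-B).
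\end{align*}

A soliton is \emph{linearly stable} if the second variation of $\lambda$ there is nonpositive. It is \emph{integrable} if each essential infinitesimal deformation is tangent to a curve of solitons (Definition \ref{def}). The purpose of this paper is to give a short proof of the main result of Lee \cite[Theorems 1.2 and 1.4]{Lee25}, which has two parts. Fix $\alpha\in(0,1)$.

\begin{theorem}\label{thmA}
Let $\cG_c$ be a linearly stable, integrable soliton on $M$. Every generalized metric $\cG$ in some $C^{2,\alpha}$-neighborhood of $\cG_c$ satisfies $\lambda(\cG)\le\lambda(\cG_c)$, with equality exactly when $\cG$ is a soliton.
\end{theorem}

\begin{theorem}\label{thmB}
Let $\cG_c$ be a linearly stable, integrable soliton on $M$ and let $k\ge2$. There are constants $\epsilon,\sigma,C>0$ with the following property. If $\|\cG_0-\cG_c\|_{C^{k,\alpha}}<\epsilon$, then the GRF $\cG_t$ starting at $\cG_0$ exists for all $t\ge0$, and there are automorphisms $(\varphi_t,B_t)\in\GDiff_{H_c}$ and a soliton $\cG_\infty$ with $\lambda(\cG_\infty)=\lambda(\cG_c)$ such that, for all $t\ge 0$,
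\begin{align}\label{main}
    \|\cG_\infty-\cG_c\|_{C^{k,\alpha}}+e^{\sigma t}\|(\varphi_t,B_t)\cdot\cG_t-\cG_\infty\|_{C^{k,\alpha}}\le C\|\cG_0-\cG_c\|_{C^{k,\alpha}} .
\end{align}
\end{theorem}

In particular, the modified flow remains in any prescribed $C^k$-neighborhood of $\cG_c$ and converges exponentially once $\cG_0$ is sufficiently $C^{k+2}$-close to $\cG_c$. This is the formulation in \cite[Theorem 1.4]{Lee25}. The restatement in \cite[Theorem 4.14]{Lee25} adds that no automorphisms are needed when the minimizer of $\cG_c$ is constant. That addition is false without a further hypothesis; Section \ref{einstein} gives a counterexample and a corrected version. We do not discuss the applications to pluriclosed flow in \cite{Lee25}.

For Ricci-flat metrics and the Ricci flow, dynamical stability under these hypotheses is due to \v{S}e\v{s}um \cite{Ses}, who used a sequence of reference metrics. Haslhofer \cite{Has} proved the local maximum property and derived stability from a {\L}ojasiewicz--Simon inequality. His method was developed in \cite{HM,Kr,RV,Lee23}, and it is the method of \cite{Lee25}. There it requires commutator formulas for the second variation, an affine slice theorem, estimates for two variations of the minimizer and three of $\lambda$, the optimal {\L}ojasiewicz--Simon inequality, and a continuity argument with derivative estimates along the flow. More direct arguments are known for a fixed parabolic equation with a manifold of equilibria: the generalized principle of linearized stability of Pr\"uss, Simonett and Zacher \cite{PSZ}, and the almost-orthogonality method by which Stolarski and Waldron \cite{SW} recently reproved \v{S}e\v{s}um's theorem. To use these here, one would first have to make the nearby solitons, whose potentials vary, stationary for one and the same gauged equation.

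Our proof uses none of these steps. Integrability gives a family of solitons $\cG_v$, indexed by the small infinitesimal deformations $v$. We look for the flow in the form
\begin{align*}
    \cG_v+w(t),\qquad w(t)=O(e^{-\sigma t}),
\end{align*}
in a DeTurck gauge \cite{DeT} chosen so that \emph{the unknown limit} $\cG_v$ is stationary. The initial value problem is then an equation for the pair $(v,w)$ with invertible linearization, and Theorem \ref{thmB} follows from the inverse function theorem. Theorem \ref{thmA}, which in \cite{Lee25} is an ingredient of Theorem \ref{thmB}, becomes a corollary of it.

Applying the implicit function theorem on a space of decaying trajectories is a classical device of stable manifold theory \cite{Irw}, and Fine \cite[Theorem 4.11]{Fine} used it for a geometric flow whose limit is known in advance. The construction of the family $\cG_v$ follows Koiso's analyticity argument \cite{Ko}, which Lee adapted to solitons in \cite[Theorem 4.9]{Lee24}. We include a proof that needs no slice theorem.

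Section 2 fixes notation and records the first variation. Section 3 treats the linearized operator and the family $\cG_v$. The two theorems are proved in Section 4. Section 5, which is not needed for them, concerns generalized Einstein metrics.

\section{Preliminaries}

\subsection{Notation}
Tensors are smooth unless a H\"older class is named. We use full tensor norms and identify vectors with 1-forms. A variation of $\cG=(g,b)$ is a pair $\gamma=(h,K)$ of a symmetric 2-tensor and a 2-form. Let $f=f_\cG$ be the minimizer of $\lambda(\cG)$. We write $(\cdot,\cdot)_f$ for the $L^2(e^{-f}dV_g)$ inner product, $(\divg_fT)_{\cdots}=\nabla_iT_{i\cdots}-\nabla_if\,T_{i\cdots}$ and $\Delta_f=\divg_f\nabla$.

For a pair $\xi=(X,a)$ of a vector field and a 1-form, and a variation $\gamma$, set
\begin{align*}
    \rho_\cG\xi=(\cL_Xg,\ i_XH+da),\qquad
    \delta\gamma=(\delta_1\gamma,\delta_2\gamma)=\Big(\divg_fh-\frac12H_{\cdot\, ij}K_{ij},\ \divg_fK\Big).
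\end{align*}
The variation $\rho_\cG\xi$ changes $(g,H)$ by $(\cL_Xg,\cL_XH)$, so $d\lambda(\rho_\cG\xi)=0$. Integration by parts gives
\begin{align}\label{adj}
    (\rho_\cG\xi,\gamma)_f=-2(\xi,\delta\gamma)_f .
\end{align}
Finally, put
\begin{align*}
    \cR(\cG)=\Big(-2\Rc+\frac12H^2,\,-d^*H\Big),\qquad Y(\cG)=(\nabla^gf_\cG,0),\qquad \cS(\cG)=\cR(\cG)-\rho_\cG Y(\cG).
\end{align*}
Thus the GRF is $\partial_t\cG=\cR(\cG)$, and the soliton equation is $\cS(\cG)=0$.

\subsection{Analytic tools}
We use the inverse and implicit function theorems for smooth and real analytic maps of Banach spaces, Schauder and Fredholm theory for linear elliptic systems \cite{DN}, and the following two facts. Here $C^{m,\alpha}(M\times I)$ is the parabolic H\"older space, in which a time derivative counts twice.
\begin{itemize}
    \item[(P)] Let $m\ge2$ and let $\mathcal D$ be a linear, strongly elliptic second order operator on a tensor bundle, with coefficients in $C^{m-2,\alpha}(M\times[0,T])$. Then $w\mapsto(w(0),\partial_tw-\mathcal Dw)$ is an isomorphism from $C^{m,\alpha}(M\times[0,T])$ onto $C^{m,\alpha}(M)\times C^{m-2,\alpha}(M\times[0,T])$. See \cite[Chapter VII]{LSU}.
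    \item[(U)] A smooth GRF on $M$ is determined by its initial value. See \cite[Chapter 5]{GRF}.
\end{itemize}

\subsection{Generalized Einstein--Hilbert functional and generalized Ricci flow}
The two lemmas of this subsection are standard; compare \cite{GRF,Lee23}. The function $e^{-f/2}$ is the ground state of $-4\Delta+R-\frac1{12}|H|^2$, which is the only positive normalized eigenfunction. Hence $(f,\lambda)$ is the unique solution of
\begin{align}\label{EL}
    R-\frac1{12}|H|^2+2\Delta f-|\nabla f|^2=\lambda,\qquad\int_Me^{-f}dV_g=1 .
\end{align}

\begin{lemma}\label{first}
For $k\ge2$, the quantities $\lambda(\cG)$, $f_\cG\in C^{k,\alpha}$ and $\cS(\cG)\in C^{k-2,\alpha}$ are real analytic functions of $\cG\in C^{k,\alpha}$. If a dot denotes the derivative in the direction $\gamma=(h,K)$ and $\phi=\frac12\tr h-\dot f$, then pointwise
\begin{align}\label{var}
    \dot\lambda=\frac12\langle\cS(\cG),\gamma\rangle+\divg_f(\delta_1\gamma-2\nabla\phi).
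\end{align}
In particular, $d\lambda(\gamma)=\frac12(\cS(\cG),\gamma)_f$.
\end{lemma}

\begin{proof}
The system \eqref{EL} is analytic in $(\cG,f,\lambda)$. Its derivative in $(f,\lambda)$ is
\[
(\dot f,\dot\lambda)\mapsto\Big(2\Delta_f\dot f-\dot\lambda,\ -\int_M\dot fe^{-f}dV_g\Big),
\]
an isomorphism $C^{k,\alpha}\times\mathbb R\to C^{k-2,\alpha}\times\mathbb R$. The implicit function theorem gives analyticity. To obtain \eqref{var}, differentiate \eqref{EL} using the usual formulas \cite[Section 1.K]{Be}
\begin{align*}
    \dot R&=\divg\divg h-\Delta\tr h-\langle\Rc,h\rangle,\qquad (|H|^2)^{\cdot}=-3\langle H^2,h\rangle+6H_{ijl}\nabla_iK_{jl},\\
    (2\Delta f-|\nabla f|^2)^{\cdot}&=2\Delta_f\dot f-2\langle h,\nabla^2f\rangle-\langle2\divg h-\nabla\tr h,\nabla f\rangle+h(\nabla f,\nabla f),
\end{align*}
and collect terms by means of $\divg_f\divg_fh=\divg\divg h-2\langle\divg h,\nabla f\rangle-\langle h,\nabla^2f\rangle+h(\nabla f,\nabla f)$.
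\end{proof}

\begin{lemma}\label{gauge}
Suppose that $\widetilde\cG_t$ and $\xi_t=(X_t,a_t)$ are smooth on $M\times[0,\infty)$ and satisfy
\[
\partial_t\widetilde\cG=\cR(\widetilde\cG)+\rho_{\widetilde\cG}\,\xi .
\]
Then the GRF $\cG_t$ starting at $\widetilde\cG_0$ exists for all time, $\widetilde\cG_t=(\varphi_t,B_t)\cdot\cG_t$ for some $(\varphi_t,B_t)\in\GDiff_{H_c}$, and $\frac d{dt}\lambda(\cG_t)=\frac12\|\cS(\cG_t)\|_f^2$.
\end{lemma}

\begin{proof}
Let $\psi_t$ be the isotopy generated by $-X_t$, and let $\beta_t=\int_0^t\psi_s^*(i_{X}\widetilde H+da-\cL_X\tilde b)\,ds$. Then $d(\partial_t\beta_t)=\psi_t^*\cL_XH_c=-\partial_t\psi_t^*H_c$, so $(\psi_t,\beta_t)\in\GDiff_{H_c}$. The family $\cG_t=(\psi_t,\beta_t)\cdot\widetilde\cG_t$ satisfies $\partial_t\cG_t=\psi_t^*\cR(\widetilde\cG_t)=\cR(\cG_t)$. By (U) it is the GRF starting at $\widetilde\cG_0$, and we take $(\varphi_t,B_t)=(\psi_t,\beta_t)^{-1}$. Finally, $d\lambda(\cR)=d\lambda(\cS)=\frac12\|\cS\|_f^2$.
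\end{proof}

\section{Second variation and infinitesimal deformations}

Fix a soliton $\cG_c$ and an integer $k\ge2$. After changing the splitting of the Courant algebroid we may assume that $\cG_c=(g_c,0)$. Unless stated otherwise, $\rho$, $\delta$, $f$, $\nabla$ and all norms now refer to $\cG_c$. Let $\cS'$ be the derivative of $\cS$ at $\cG_c$. By Lemma \ref{first}, $(\cS'\gamma,\gamma')_f=2\,d^2\lambda(\gamma,\gamma')$. Thus $\cS'$ is symmetric, and linear stability means $\cS'\le0$.

\begin{defn}[{\cite[Definition 1.4]{Lee24}}]\label{def}
The space of \emph{essential infinitesimal deformations} is $\cK=\ker\cS'\cap\ker\delta$. We call $\cG_c$ \emph{integrable} if for every $\gamma\in\cK$ there is a curve of solitons $\cG_c+u_s$ with $u_s=s\gamma+o(s)$ in $C^\infty$ as $s\to0$.
\end{defn}

\begin{remark}
In \cite{Lee25} a variation is written as $h-K$. In that notation $\frac12\cS'=\overline N_f$, $\ker\delta=\ker\overline{\divg}_f$, $\im\rho=\im\overline{\divg}{}^*_f$ and $\cK=IGSD$. The identity $\overline N_f\circ\overline{\divg}{}^*_f=0$ of \cite[Theorem 1.1]{Lee25} will not be needed, but it is immediate: $\cS$ depends only on $(g,H)$ and commutes with pullback, so $\cS'\rho(X,a)=\cL_X\big(\cS(\cG_c)\big)=0$.
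\end{remark}

\subsection{The linearized operator}
Define a first order linear operator $D$ and a gauged flow operator $P$ by
\begin{align}\label{P}
    D\gamma=\delta\gamma+\Big(h(\nabla f,\cdot)-\frac12\nabla\tr h,\ 0\Big),\qquad
    P(\overline\cG,w)=\cR(\overline\cG+w)+\rho_{\overline\cG+w}\big(Dw-Y(\overline\cG)\big).
\end{align}
For fixed $\overline\cG$, this is a quasilinear differential operator in $w$, whose second order coefficients involve no derivatives of $w$ or $\overline\cG$. Since $P(\overline\cG,0)=\cS(\overline\cG)$, we have
\begin{align}\label{stat}
    P(\overline\cG,0)=0\quad\text{for every soliton }\overline\cG .
\end{align}
Let $L$ be the linearization of $P(\cG_c,\cdot)$ at $0$. Let $\pi(X,a)=(\nabla\Delta_f^{-1}\divg_fX,0)$ be the orthogonal projection onto gradients, and put $A=1-\frac12\pi$. Then $A$ is symmetric, $A\ge\frac12$, and $A$ is bounded on $C^{k-1,\alpha}$.

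\begin{lemma}\label{L}
The differential operator $L$ has principal part $\Delta$, is self-adjoint for $(\cdot,\cdot)_f$, and satisfies $L=\cS'+\rho A\delta$. If $\cG_c$ is linearly stable, then $L\le0$ and $\ker L=\cK$.
\end{lemma}

\begin{proof}
Up to lower order terms, $D\gamma$ equals $(\divg h-\frac12\nabla\tr h,-d^*K)$ and the linearization of $\cR$ equals
\begin{align}\label{symbol}
    \big(\Delta h-\cL_{\divg h-\frac12\nabla\tr h}\,g_c,\ -d^*dK\big).
\end{align}
So $L$ has principal part $\Delta$. For $\cG=\cG_c+w$ we can write
\[
P(\cG_c,w)=\cS(\cG)+\rho_\cG\big(Dw+Y(\cG)-Y(\cG_c)\big).
\]
The argument of $\rho_\cG$ vanishes at $w=0$, and its derivative there is
\[
D\gamma+\big(\nabla\dot f-h(\nabla f,\cdot),0\big)=\delta\gamma-(\nabla\phi,0).
\]
At a soliton, \eqref{var} reads $2\Delta_f\phi=\divg_f\delta_1\gamma$, that is, $(\nabla\phi,0)=\frac12\pi\delta\gamma$. Hence $L=\cS'+\rho A\delta$, and by \eqref{adj},
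\[
(L\gamma,\gamma')_f=(\cS'\gamma,\gamma')_f-2(A\delta\gamma,\delta\gamma')_f .
\]
This form is symmetric. If $\cS'\le0$, then $(L\gamma,\gamma)_f\le-\|\delta\gamma\|_f^2$. Therefore $L\le 0$, and $L\gamma=0$ holds if and only if $\delta\gamma=0$ and $\cS'\gamma=0$.
\end{proof}

\subsection{Integrable deformations}
From here to the end of Section 4, $\cG_c$ is linearly stable and integrable. By Lemma \ref{L}, $\cK$ is finite dimensional. Let $\Pi$ be the orthogonal projection onto $\cK$. We assemble the separate curves of Definition \ref{def} into one family. For this it is enough to fix their gauge to finite order.

\begin{lemma}\label{finite}
For each $\gamma\in\cK$ and $j\ge1$ there are solitons $\cG_c+u_s$ with $u_s=s\gamma+o(s)$ and $\delta u_s=o(s^j)$ in $C^\infty$.
\end{lemma}

\begin{proof}
The operator $\Box(X,a)=\delta\rho(X,a)+(0,d\divg_fa)$ has principal part $(\Delta X+\nabla\divg X,\Delta a)$, so it is elliptic. It is self-adjoint, with $(\Box\xi,\xi)_f=-\frac12\|\rho\xi\|_f^2-\|\divg_fa\|_f^2$. Its kernel thus lies in $\ker\rho$, which is orthogonal to $\im\delta$. So for any variation $u$ we may set $\xi=(X,a)=-\Box^{-1}\delta u$. Then $\delta(u+\rho\xi)=-(0,d\divg_fa)$ belongs to $\im\delta\cap\ker\rho$ and therefore vanishes.

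Let $\varphi_t$ be the flow of $X$ and $B=-da-\int_0^1\varphi_t^*(i_XH_c)\,dt$. Then $(\varphi_1,B)\in\GDiff_{H_c}$, and it maps $\cG_c+u$ to $\cG_c+u'$, where
\[
u'=(u+\rho\xi)+(\varphi_1^*-1)u+\int_0^1(\varphi_t^*-1)\rho(X,0)\,dt .
\]
Now use induction on $j$. The case $j=1$ is Definition \ref{def}. If $u_s$ works for $j$, then $\xi_s=o(s^j)$ by elliptic estimates. For any tensor $T$ we have $\|(\varphi_t^*-1)T\|_{C^m}\le C_m\|X\|_{C^{m+1}}\|T\|_{C^{m+1}}$ when $0\le t\le1$ and $\|X\|_{C^{m+1}}\le1$. So the last two terms of $u_s'$ are $o(s^{j+1})$, and $u'_s$ works for $j+1$.
\end{proof}

\begin{proposition}\label{family}
There is an analytic map $z$ from a ball about $0$ in $\cK$ to $C^{k,\alpha}$, with $z(v)=v+O(|v|^2)$, such that each $\cG_v=\cG_c+z(v)$ is a smooth soliton with $\lambda(\cG_v)=\lambda(\cG_c)$.
\end{proposition}

\begin{proof}
For small $u\in C^{k,\alpha}$ consider the analytic maps
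\[
\Theta(u)=\cS(\cG_c+u)+\rho A\delta u+\Pi u,\qquad E(u)=\big(\cS(\cG_c+u),\ \delta u\big).
\]
By Lemma \ref{L}, the derivative of $\Theta$ at $0$ is the isomorphism $L+\Pi:C^{k,\alpha}\to C^{k-2,\alpha}$. For small $v\in\cK$ let $z(v)=\Theta^{-1}(v)$. Then $z$ is analytic and $z(v)=v+O(|v|^2)$.

We claim that $E\circ z=0$. Otherwise, let $p$ be the first nonzero homogeneous term of its Taylor series, let $j\ge1$ be its degree, and choose $\gamma\in\cK$ with $p(\gamma)\ne0$. Take $u_s$ from Lemma \ref{finite} and put $v_s=\Pi u_s=s\gamma+o(s)$. Then $E(u_s)=o(s^j)$ and $\Theta(u_s)=v_s+o(s^j)$. As $\Theta^{-1}$ and $E$ are Lipschitz near $0$, we get $z(v_s)=u_s+o(s^j)$ and $E(z(v_s))=o(s^j)$. This contradicts $E(z(v_s))=s^jp(\gamma)+o(s^j)$.

Thus $\cS(\cG_v)=0$ and $\delta z(v)=0$, and $\lambda(\cG_v)$ is constant by Lemma \ref{first}. It remains to check smoothness. Put $u=z(v)$. The soliton equation, its trace and \eqref{EL} give
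\[
\Delta f=|\nabla f|^2-\frac16|H|^2+\lambda,\qquad \cR(\cG_c+u)+\rho\delta u=(2\nabla^2f,\ i_{\nabla f}H),
\]
where $f,H,\nabla,\Delta$ are those of $\cG_v$. By \eqref{symbol}, the left side of the second equation has symbol
\[
(h,K)\mapsto(|\zeta|^2h+(\tr h)\,\zeta\otimes\zeta,\ |\zeta|^2K)
\]
at $u=0$. Taking the trace shows that this is injective for $\zeta\neq0$, so the equation is elliptic for small $u$. If $u,f\in C^{m,\alpha}$ with $m\ge2$, the first equation gives $f\in C^{m+1,\alpha}$, and then the second gives $u\in C^{m+1,\alpha}$. Hence $u$ and $f$ are smooth.
\end{proof}

\section{Dynamical stability and local maximum}

\subsection{The linear problem}
Let $\mu$ be the least positive eigenvalue of $-L$ and fix any $\sigma\in(0,\mu)$. Let $\cX^m$ be the Banach space of time dependent variations $w$ with
\[
\|w\|_{\cX^m}=\sup_{T\ge0}\,e^{\sigma T}\|w\|_{C^{m,\alpha}(M\times[T,T+1])}<\infty .
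\]

\begin{lemma}\label{linear}
The map $(v,w)\mapsto(v+w(0),\ \partial_tw-Lw)$ is an isomorphism from $\cK\times\cX^k$ onto $C^{k,\alpha}(M)\times\cX^{k-2}$.
\end{lemma}

\begin{proof}
The map is bounded. If $(v,w)$ is in its kernel, then $w\equiv-v$ by (P), and decay forces $v=0$. To prove surjectivity, take $(u_0,F)$ in the target, put $v=\Pi u_0+\int_0^\infty\Pi F\,dt$, and solve $\partial_tw-Lw=F$ with $w(0)=u_0-v$. Then
\[
w(t)=-\int_t^\infty\Pi F(s)\,ds+e^{tL}(1-\Pi)u_0+\int_0^te^{(t-s)L}(1-\Pi)F(s)\,ds .
\]
Since $e^{tL}(1-\Pi)$ has $L^2$ operator norm $e^{-\mu t}$, it follows that $\|w(t)\|_f=O(e^{-\sigma t})$. On $[T,T+2]$, write $w$ as the sum of $e^{(t-T)L}w(T)$ and a solution with zero initial value. The smoothing property of $e^{tL}$ and (P) give
\[
\|w\|_{C^{k,\alpha}(M\times[T+1,T+2])}\le C\big(\|w(T)\|_f+\|F\|_{C^{k-2,\alpha}(M\times[T,T+2])}\big)=O(e^{-\sigma T}),
\]
with $C$ independent of $T\ge 0$. Together with (P) on $[0,1]$, this shows that $w\in\cX^k$.
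\end{proof}

\subsection{Dynamical stability}

\begin{proof}[Proof of Theorem \ref{thmB}]
Near the origin of $\cK\times\cX^k$ define
\[
\Psi(v,w)=\big(z(v)+w(0),\ \partial_tw-P(\cG_v,w)\big).
\]
We first check that $\Psi$ is a smooth map into $C^{k,\alpha}(M)\times\cX^{k-2}$. Write $Jw=(w,\nabla w,\nabla^2w)$. By \eqref{P}, the value of $P(\cG_v,w)$ at a point is a smooth function of that point and of the values of $J\cG_v$, $Jf_{\cG_v}$ and $Jw$ there. By \eqref{stat} it vanishes when $Jw=0$. The fundamental theorem of calculus therefore gives
\[
P(\cG_v,w)=\Phi(J\cG_v,Jf_{\cG_v},Jw)\cdot Jw
\]
for a smooth fiber-preserving map $\Phi$. Composition with a smooth function is a smooth operation on H\"older spaces. So, by Lemma \ref{first} and Proposition \ref{family}, the first factor depends smoothly on $(v,w)$ as an element of the unweighted space $C^{k-2,\alpha}(M\times[0,\infty))$. Multiplication of this space with $\cX^{k-2}$ is a bounded bilinear map into $\cX^{k-2}$. Hence $\Psi$ is smooth, $\Psi(0,0)=0$, and
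\[
d\Psi_{(0,0)}(v,w)=(v+w(0),\ \partial_tw-Lw).
\]

By Lemma \ref{linear} and the inverse function theorem, whenever $\|\cG_0-\cG_c\|_{C^{k,\alpha}}$ is small there is a pair $(v,w)$ with
\begin{align}\label{sol}
    \Psi(v,w)=(\cG_0-\cG_c,\,0),\qquad |v|+\|w\|_{\cX^k}\le C\|\cG_0-\cG_c\|_{C^{k,\alpha}} .
\end{align}
The equation $\partial_tw=P(\cG_v,w)$ has the form $\partial_tw=\mathsf a(x,w)\cdot\nabla^2w+\mathsf b(x,w,\nabla w)$ with $\mathsf a,\mathsf b$ smooth. It is strongly parabolic because $\mathsf a\cdot\nabla^2$ is close to $\Delta$. Its initial value $\cG_0-\cG_v$ is smooth, so repeated use of (P) shows that $w$ is smooth on $M\times[0,\infty)$.

Now $\widetilde\cG_t=\cG_v+w(t)$ starts at $\cG_0$ and satisfies the hypothesis of Lemma \ref{gauge} with $\xi_t=Dw(t)-Y(\cG_v)$. So the GRF $\cG_t$ exists for all time and $(\varphi_t,B_t)\cdot\cG_t=\cG_v+w(t)$. Put $\cG_\infty=\cG_v$. Then $\lambda(\cG_\infty)=\lambda(\cG_c)$ and \eqref{main} follow from Proposition \ref{family} and \eqref{sol}.
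\end{proof}

\subsection{Local maximum property}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{thmB} with $k=2$ to the GRF $\cG_t$ starting at $\cG$. Since $\lambda$ is invariant and $C^{2,\alpha}$-continuous, $\lambda(\cG_t)\to\lambda(\cG_\infty)=\lambda(\cG_c)$. By Lemma \ref{gauge},
\[
\lambda(\cG_c)-\lambda(\cG)=\frac12\int_0^\infty\|\cS(\cG_t)\|_f^2\,dt\ \ge 0,
\]
where the norm is that of $\cG_t$. Equality forces $\cS(\cG)=0$. Conversely, if $\cG$ is a soliton, Lemma \ref{gauge} applies to the constant path $\widetilde\cG_t=\cG$ with $\xi=-Y(\cG)$. Then $\lambda(\cG_t)$ is constant and equality holds.
\end{proof}

\section{The generalized Einstein case}\label{einstein}

A soliton is \emph{generalized Einstein} if its minimizer is constant. The automorphisms in Theorem \ref{thmB} can be omitted when the \emph{limit} has this property.

\begin{proposition}\label{plain}
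Apply Theorem \ref{thmB} with $k+2$ in place of $k$, and let $\eta=\|\cG_0-\cG_c\|_{C^{k+2,\alpha}}$. If $\cG_\infty$ is generalized Einstein, then $\|\cG_t-\cG_c\|_{C^k}\le C\eta$ for all $t$, and $\cG_t$ converges exponentially in $C^k$ to a zero of $\cR$.
\end{proposition}

\begin{proof}
Here $Y(\cG_\infty)=0$ and $\cR(\cG_\infty)=0$. So $\xi_t=Dw(t)$ is $O(\eta e^{-\sigma t})$ in $C^{k+1}$, and $\cR(\widetilde\cG_t)$ is $O(\eta e^{-\sigma t})$ in $C^k$. By Gronwall's inequality, the maps $\psi_t$ from the proof of Lemma \ref{gauge} are bounded in $C^{k+1}$. Hence $\partial_t\cG_t=\psi_t^*\cR(\widetilde\cG_t)$ is $O(\eta e^{-\sigma t})$ in $C^k$, and we integrate in $t$.
\end{proof}

It is not enough that $\cG_c$ be generalized Einstein. The next example contradicts the last assertion of \cite[Theorem 4.14]{Lee25} and the transversality estimate \cite[Theorem 4.11]{Lee25} on which that assertion rests. It uses a known family of solitons on $S^3$ \cite{HS,GK}; see also \cite{St19}. It also uses the following result \cite[Corollary 1.2]{Lee24} about the connections $\nabla^\pm=\nabla\pm\frac12g^{-1}H$. A compact Bismut-flat generalized metric is linearly stable, and $\cK$ consists of the tensors $h-K$ that are parallel for $\nabla^-\otimes\nabla^+$.

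\begin{example}
The unit sphere $S^3=\{(z_1,z_2)=(e^{ix}\cos r,e^{iy}\sin r)\}$ with $H_c=2\sin r\cos r\,dr\wedge dx\wedge dy$ is Bismut-flat. Let $M$ be its quotient by $(z_1,z_2)\mapsto(\omega z_1,\omega^2z_2)$, where $\omega=e^{2\pi i/5}$, and put $\theta_\pm=\cos^2r\,dx\pm\sin^2r\,dy$.

The complex $\nabla^-$-parallel 1-forms on $S^3$ are spanned by $\theta_+$, $z_1dz_2-z_2dz_1$ and its conjugate. The $\nabla^+$-parallel ones are obtained on replacing $z_2$ by $\bar z_2$. The deck transformation has eigenvalues $1,\omega^{\pm3}$ on the first space and $1,\omega^{\pm1}$ on the second. So on $M$ the space $\cK$ is the line spanned by $\theta_+\otimes\theta_-$. For $\tau>0$, define a curve tangent to this line at $\tau=1$ by
\[
g_\tau-b_\tau=g_c+\frac{\tau^2-1}{Q}\,\theta_+\otimes\theta_-,\qquad Q=\cos^2r+\tau^2\sin^2r,
\]
and let $f_\tau=-\log Q+\text{const}$. Explicitly,
\[
g_\tau=dr^2+e^{2p}dx^2+e^{2q}dy^2,\qquad e^{2p}=\frac{\tau^2\cos^2r}{Q},\qquad e^{2q}=\frac{\sin^2r}{Q},\qquad H_\tau=\frac{2\tau}{Q}\,dV_{g_\tau}.
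\]
We have $p'=-\tau^2Q^{-1}\tan r$ and $q'=Q^{-1}\cot r$, and $\ell=p+q-f_\tau$ equals $\log(\sin r\cos r)$ up to a constant. The eigenvalues of $\Rc+\nabla^2f_\tau$ are
\[
-\ell''-(p')^2-(q')^2,\qquad -p''-\ell'p',\qquad -q''-\ell'q'.
\]
Each equals $2\tau^2/Q^2$, so $\Rc+\nabla^2f_\tau=\frac14H_\tau^2$. Since $e^{-f_\tau}{*H_\tau}$ is constant, $d^*H_\tau+i_{\nabla f_\tau}H_\tau=0$. Also \eqref{EL} holds with $\lambda=4$ once the constant in $f_\tau$ is normalized. Thus every $(g_\tau,b_\tau)$ is a soliton, and $\cG_c$ is a linearly stable, integrable generalized Einstein metric.

The GRF starting at $(g_\tau,b_\tau)$ has metric $\psi_t^*g_\tau$, where $\psi_t$ is the gradient flow of $f_\tau$. For $\tau\ne1$ we have $f_\tau'\neq 0$ on $(0,\pi/2)$, so $\psi_t$ pushes the region $\{\pi/6\le r\le\pi/3\}$ toward one of the circles $r=0$, $r=\pi/2$. The volume of this region with respect to $\psi_t^*g_\tau$ tends to zero. However close $\tau\neq1$ is to $1$, the unmodified flow therefore leaves a fixed $C^0$-neighborhood of $\cG_c$.
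\end{example}

\end{document}
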